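\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Sym}{\mathrm{Sym}}

\title{Optimal Bounds for Approximate Counting in Many Passes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deciding deterministically whether a stream of $n$ bits has at most $n/4$ or at least $3n/4$ ones takes $\Theta(\log n)$ bits of memory in one pass. So does finding the majority of $n$ random bits, which is known as the coin problem. With $p$ passes, existing methods give lower bounds of only $\Omega((\log n)/p)$. This leaves open whether constant memory and $O(\log n)$ passes suffice, and communication complexity cannot settle the question. We show that constant memory requires $n^{\Omega(1)}$ passes for both problems, an exponential improvement. We also show that both have space complexity $\Theta((\log n)/p+\log\log n)$, up to a quasi-polylogarithmic number of passes. Thus passes stop helping at $\log\log n$ bits, the size of a Morris Counter. More generally, for any fixed gap and any failure probability $\delta$, the same formula holds with $n$ replaced by $\min\{n,\log(1/\delta)\}$. The lower bounds allow the algorithm a free clock, free randomness and arbitrary non-uniform transitions.
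\end{abstract}

\section{Introduction}

How little memory is enough to count? Morris \cite{Mor78} showed that randomization reduces the $\log n$ bits of an ordinary counter to $O(\log\log n)$. Nelson and Yu \cite{NY22} determined the optimal space for every error $\eps$ and failure probability $\delta$. Their algorithm is built on a decision problem: tell whether the count is noticeably above or noticeably below a threshold. They solve it in $O(\log(1/\eps)+\log\log(1/\delta))$ bits.

There is a second way to save memory, which is to read the stream again. A count is determined by its residues modulo a few small primes, and each pass can compute one residue. This method uses no randomness, yet it also stops at $\log\log n$ bits. It is not obvious that it must stop there. With unrestricted access to the input, Barrington's theorem \cite{Bar89} computes majority with five states in polynomial time.

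We show that for streams it must. We study the following problem.
\begin{quote}
\emph{Gap counting.} Given a stream $x\in\{0,1\}^n$ with $|x|$ ones, output $0$ if $|x|\le(\frac12-\eps)n$ and $1$ if $|x|\ge(\frac12+\eps)n$, with failure probability at most $\delta$.
\end{quote}
The answer is a single bit, so no lower bound comes from the size of the output. An algorithm has $w$ memory states, which is $\log w$ bits, and makes $p$ left-to-right passes. Its transitions may depend arbitrarily on the current pass, the current position and a random string. None of these is charged to its memory. For $p=1$ this is the usual model of read-once branching programs.

\begin{theorem}\label{thm:main}
Let $0<\eps\le1/8$ and $0\le\delta\le1/3$, and suppose that $m=\min\{n,\eps^{-2}\log(1/\delta)\}$ is sufficiently large. Let $1\le p\le2^{(\log m)^{0.49}}$. Gap counting in $p$ passes requires $\Omega(\log\log m)$ bits, and $O(\log\log m)$ bits suffice once $p\ge C\log^2m$.

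Furthermore, for each fixed $\eps$ the optimal space throughout this range of $p$ is
\[
\Theta\left(\frac{\log m}{p}+\log\log m\right).
\]
\end{theorem}

Here $\delta=0$ gives $m=n$. The lower bound rests on two theorems, which account for the dependence on $\delta$ and on $\eps$ respectively. Both hold for any number of passes.

\begin{theorem}\label{thm:det}
Let $w,p\ge2$. Suppose a deterministic algorithm with $w$ states and $p$ passes distinguishes $|x|\le n/4$ from $|x|\ge3n/4$. Then
\[
\text{\rm(a)}\ \ \log n\le Cw^4\log^2p,\qquad
\text{\rm(b)}\ \ n\le C_w\,p^{2w},\qquad
\text{\rm(c)}\ \ n\le16w^{2p},
\]
where $C_w$ depends only on $w$.
\end{theorem}

\begin{theorem}\label{thm:coin}
Let $w,p\ge2$ and $0<\eta\le1/2$, and suppose $n\ge(p\cdot w!/\eta)^{Cw}$. Let $x$ be uniform and let $\sigma=\sum_i(2x_i-1)$. Every estimate $\hat\sigma$ produced with $w$ states and $p$ passes satisfies
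\[
\E(\hat\sigma-\sigma)^2\ge(1-\eta)n.
\]
If the hypothesis holds with $\eta=1/10$, no such algorithm finds the majority with probability $0.99$.

Consequently, for every sufficiently small constant failure probability and all $1\le p\le2^{(\log n)^{0.99}}$, finding the majority of $n$ uniform bits has space complexity $\Theta((\log n)/p+\log\log n)$.
\end{theorem}

The estimate $\hat\sigma=0$ has mean squared error $n$, so these algorithms do hardly better than one that ignores the stream. For constant $w$, Theorem~\ref{thm:det}(b) and Theorem~\ref{thm:coin} each force $n^{\Omega(1)}$ passes.

\subsection{Comparison with previous bounds}

The $\log\log(1/\delta)$ lower bound of \cite{NY22} uses pumping, as does the classical $\log\log n$ bound for Turing machines \cite{SHL65}. Pumping needs the same transition rule at every position, so it does not apply to an algorithm with a clock. With a clock and one pass, Ajtai et al.\ \cite{ABJ22} proved an $\Omega(\log n)$ bound for deterministic counting with multiplicative error. Wang \cite{Wan24} proved one for additive error. Part (c) of Theorem~\ref{thm:det} is a short adaptation of Wang's argument; the new parts are (a) and (b).

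For the coin problem, Braverman, Garg and Woodruff \cite{BGW20} proved an $\Omega(\log n)$ bound in one pass. Braverman, Garg, Li, Wang, Woodruff and Zhang \cite[Theorem 1.1]{BGL24} extended it: there is a constant $\gamma>0$ such that finding the majority of $n$ uniform bits with probability $1-\gamma$ in $p$ passes requires $\Omega((\log n)/p)$ bits. We use their theorem only for the first term in the last sentence of Theorem~\ref{thm:coin}.

For constant-width branching programs that read their input in any order, majority needs length $\Omega(n\log n)$ \cite{AM88,BPRS90}. For streams this again gives $\Omega(\log n)$ passes. We know of no earlier superconstant space bound for these problems once $p\ge\log n$, even for deterministic exact majority.

This common limit has a reason. An exact counter carries only $\log n$ bits across each point of the stream. An argument that uses just the total of $p\log w$ bits crossing each point therefore cannot prove more than $p\log w=\Omega(\log n)$. Our proofs use the fact that these bits travel in $p$ separate pieces, which cannot be combined in mid-stream.

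\subsection{Overview of approach}

We treat the passes as $p$ automata that read the stream side by side. For Theorem~\ref{thm:det} we seek an input with few ones and an input with many ones on which all the automata act identically.

The first step reduces to automata whose transitions are permutations. Suppose an automaton never merges its $w$ states into fewer than $r$. If some short pieces of input merge them into exactly $r$, we fix those pieces, and between them the automaton permutes $r$ objects. On a short piece where this is impossible, we recurse with $r+1$ in place of $r$. All automata are handled together, so the recursion has depth $w$ whatever the value of $p$. Induction on rank is classical in semigroup theory. Related reductions for branching programs appear in \cite{BS95,Ste13}.

The second step concerns ordered products in $\Sym(w)^p$. This group is large enough to hold a counter, but its elements have small order. We give two arguments that it cannot count.
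\begin{itemize}
\item The first removes a minimal normal subgroup from many of the factors, recurses, and then repairs the error. It gives part (a). Its commutator step is the one used to bound diameters of products of simple groups \cite{BS92}.
\item The second lets the bias of the input bits be complex. Small order keeps the resulting ``probabilities'' bounded on a strip. The maximum principle, used in the style of \cite{BE97}, then gives part (b).
\end{itemize}

For Theorem~\ref{thm:coin} we carry out the first step on random inputs. We replace the second by an inequality which says that a function of a group product has small total correlation with the input bits. It is in the spirit of the bound for parity decision trees in \cite{BTW15}. Like \cite{CDG26}, its proof pairs a forward quantity with a backward one.

\subsection{Notation}

Logarithms are base $2$, and $C$ denotes an absolute constant that may vary between occurrences. We compose maps from left to right. The \emph{rank} of a map is the size of its image. The rank of a composition is at most the rank of each factor.

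A \emph{machine} assigns to each position two maps $[w]\to[w]$, one for each input bit. Its \emph{map on an interval} is the composition of the maps selected by the input there. Once the random string is fixed, a $p$-pass algorithm is a list of $p$ machines. Its output is determined by their maps on $[n]$.

A \emph{collision} for a list of machines is a pair of inputs $(u,v)$ on which each machine has the same map. Its \emph{loss} is the number of positions $i$ with $(u_i,v_i)\ne(0,1)$. A collision of loss at most $n/4$ has $|u|\le n/4$ and $|v|\ge3n/4$.

For integers $k,\Gamma\ge2$, a \emph{$(k,\Gamma)$-system of length $M$} is a sequence $g_1,\dots,g_M$ in a group $G=G_1\times\dots\times G_k$, where each $|G_j|$ divides $\Gamma$. Trivial factors are allowed. Note that $g^\Gamma=1$ for all $g\in G$. The \emph{value} of an input $x$ is $g(x)=g_1^{x_1}\cdots g_M^{x_M}$, and we use the same notation on subintervals. A collision for a system is a pair with $g(u)=g(v)$.

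\section{Upper bound for counting in many passes}\label{sec:upper}

The upper bounds use approximate Chinese remaindering. The technique is standard; see \cite{ST97} for its use in branching programs for thresholds.

\begin{lemma}\label{lem:crt}
Let $D$ be an affine function of $x$ with integer coefficients. Let $R,r\ge1$ be integers and let $0<\gamma\le1/2$. There is a deterministic $r$-pass algorithm with $O((\log R)/r+\log(r/\gamma))$ bits that estimates $D$ within $\gamma R$ whenever $|D|\le R$.
\end{lemma}
\begin{proof}
Let $q_i$ be the least power of the $i$th prime that is at least $(8R)^{1/r}$. Put $Q=q_1\cdots q_r\ge8R$ and $A=\lfloor Q/(4R)\rfloor\ge Q/(8R)$. Choose integers $a_i$ with $\sum_ia_i/q_i\equiv A/Q\pmod1$.

Pass $i$ computes $D\bmod q_i$. It rounds $a_iD/q_i$ to a multiple of $1/\lceil8r/\gamma\rceil$ and adds the result to an accumulator modulo $1$. At the end the accumulator is within $\gamma/8$ of $AD/Q$ modulo $1$. If $|D|\le R$ then $|AD/Q|\le1/4$. So the representative of the accumulator in $[-1/2,1/2)$, multiplied by $Q/A$, is within $\gamma R$ of $D$. The space bound holds because the $r$th prime is $O(r^2)$.
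\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{thm:main} and \ref{thm:coin}]
If $m=n$, put $m_0=n$ and $D=2|x|-n$. Otherwise let the random string choose $m_0=\lceil2m\rceil$ independent uniform positions, and let $D$ be the sum of $2x_i-1$ over them. By Hoeffding's inequality, with probability at least $1-\delta$ the sign of $D$ is the correct answer and $|D|\ge\eps m_0$. For fixed $\eps$, apply Lemma~\ref{lem:crt} with $R=m_0$, $\gamma=\eps/2$ and $r=\min\{p,\lceil\log m_0\rceil\}$.

For general $\eps$, take $r=\lceil\log m_0\rceil$ and $\gamma=1/8$, and apply the lemma with $R=2^r,2^{r-1},\dots,1$ in turn. If an estimate exceeds $R/4$ in absolute value, it has the sign of $D$ and we stop. Otherwise $|D|\le3R/8$ and we may continue. This finds the sign of any nonzero $D$ with $O(\log^2m)$ passes and $O(\log\log m)$ bits.

For uniform inputs, take $D=\sigma$, $R=\lceil K\sqrt n\rceil$ and $r=\min\{p,\lceil\log n\rceil\}$. The estimate has the right sign if $\gamma R<|\sigma|\le R$. For a large constant $K$ and then a small constant $\gamma$, the central limit theorem makes this as likely as desired.
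\end{proof}

\section{Space lower bound for deterministic algorithms}\label{sec:det}

\subsection{Reduction to permutations}

The following lemma is used here and again in Section~\ref{sec:coin}.

\begin{lemma}\label{lem:rank}
Let $1\le r\le w$, and let $f_{b,0},f_{b,1}:[w]\to[w]$ be maps for $b\in[M]$. Suppose that for each $b$, either $f_{b,0}=f_{b,1}$, or
\[
f_{b,0}=P_bX_{b,0}Q_b\quad\text{and}\quad f_{b,1}=P_bX_{b,1}Q_b
\]
with $P_b,Q_b$ of rank at most $r$. Suppose also that $f(z)=f_{1,z_1}\cdots f_{M,z_M}$ has rank at least $r$ for more than half of all $z\in\{0,1\}^M$. Then there are $g_1,\dots,g_M\in\Sym(r)$ such that $f(z)$ is a function of $g_1^{z_1}\cdots g_M^{z_M}$.
\end{lemma}
\begin{proof}
Let $b_1<\dots<b_t$ be the indices with $f_{b,0}\ne f_{b,1}$. We may assume $t\ge1$. A map of rank at most $r$ factors through $[r]$. Factoring each $P_{b_i}$ and $Q_{b_i}$ gives
\[
f(z)=c_0\,\pi_1(z_{b_1})\,c_1\cdots c_{t-1}\,\pi_t(z_{b_t})\,c_t,
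\]
where the $c_i$ do not depend on $z$, and all factors except $c_0$ and $c_t$ map $[r]$ to $[r]$. If any of these inner maps were not a permutation, $f(z)$ would have rank below $r$ for at least half of all $z$.

Hence $f(z)=c_0\tau_{1,z_1}\cdots\tau_{M,z_M}c_t$ for some $\tau_{b,0},\tau_{b,1}\in\Sym(r)$. Put $a_b=\tau_{1,0}\cdots\tau_{b,0}$, with $a_0=1$, and put $g_b=a_{b-1}\tau_{b,1}a_b^{-1}$. Then $\tau_{1,z_1}\cdots\tau_{M,z_M}=g_1^{z_1}\cdots g_M^{z_M}a_M$.
\end{proof}

\begin{lemma}\label{lem:reduce}
Suppose every $(k,w!)$-system of length $M$ has a collision of loss at most $\eta M$. Put $L=\lceil2k/\eta\rceil M$. Then any list of at most $k$ machines on $L^w$ positions has a collision of loss at most $2w\eta L^w$.
\end{lemma}
\begin{proof}
We prove the following for $d=0,\dots,w$, where $r=w+1-d$. If at most $k$ machines on $L^d$ positions have rank at least $r$ on every input, then they have a collision of loss at most $2d\eta L^d$. The case $d=w$ is the lemma. For $d=0$ the list must be empty, and $(0,1)$ is a collision.

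Let $d\ge1$. Split the positions into $M$ \emph{blocks}, and split each block into $\lceil2k/\eta\rceil$ \emph{cells} of length $L^{d-1}$. Call a cell \emph{low} for a machine if some input on the cell gives that machine a map of rank at most $r$.

Fix a block and process the machines one at a time. If the current machine has an unreserved low cell, reserve the first one and fix its input so that the rank is at most $r$. If it still has an unreserved low cell, do the same with the last one. Call the machine \emph{active} if it reserved two cells. At the end, an unreserved cell can be low for a machine only if that machine is active and the cell lies between its two reserved cells.

In each unreserved cell, apply the induction hypothesis to the machines for which the cell is not low. Together with the fixed inputs, this gives a pair $(u_b,v_b)$ on block $b$. At most $2k$ cells are reserved, so the loss is at most a fraction $\eta+2(d-1)\eta$ of the block.

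An inactive machine has the same map on $u_b$ and $v_b$. An active machine has the same map on both from the start of the block through its first reserved cell, and also from its second reserved cell onward. Both of these maps have rank at most $r$.

Now let $z_b=0$ select $u_b$ and $z_b=1$ select $v_b$. Lemma~\ref{lem:rank} applies to every machine. So all their maps are determined by the value $g(z)$ of one $(k,w!)$-system of length $M$. A collision of that system with loss at most $\eta M$ gives a collision of the machines, and it adds at most $\eta L^d$ to the loss.
\end{proof}

\subsection{Collisions in products of small groups}

\begin{lemma}\label{lem:group}
For $k,\Gamma\ge2$ and $1/(16\Gamma)\le\eta<1$, there is an $M$ with $\log M\le C\log^2k\log^2\Gamma$ such that every $(k,\Gamma)$-system of length $M$ has a collision of loss at most $\eta M$.
\end{lemma}

We first build the tool that repairs errors. For each nontrivial factor $G_j$ fix a minimal nontrivial normal subgroup $N_j$. We also view $N_j$ as a normal subgroup of $G$. By minimality, $N_j$ is either abelian or equal to its commutator subgroup.

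Split the positions into consecutive blocks, and let $H_b\le G$ be generated by the $g_i$ in block $b$. Say that $j$ is \emph{small} in $b$ if $H_b$ does not project onto $G_j$. Suppose $j$ is not small and $N_j$ is nonabelian. For each $j'\ne j$, the subgroup
\[
U_{j,j'}=\{h_j:\ h\in H_b,\ h_{j'}=1\}
\]
is normal in $G_j$. So it either contains $N_j$ or meets $N_j$ trivially. If it contains $N_j$ for every $j'$, say that $j$ is \emph{free} in $b$. Otherwise choose a $j'$ with $U_{j,j'}\cap N_j=\{1\}$, and say that $j$ is \emph{tied to} $j'$ in $b$. Put
\[
\lambda=\Gamma^2(4\Gamma)^{\lceil\log k\rceil},\qquad B_0=2\lambda k\Gamma^2.
\]

\begin{lemma}\label{lem:repair}
Suppose a run of consecutive blocks contains at least $B_0$ blocks in which $j$ is free. Then the values of the inputs on this run include an entire coset $yN_j$ in $G$.
\end{lemma}
\begin{proof}
Let $j$ be free in $b$. We claim that for each $a\in N_j$ and each set $J\not\ni j$ of at most $2^t$ coordinates, some word of length at most $\Gamma^2(4\Gamma)^t$ equals $a$ in coordinate $j$ and $1$ on $J$. Words here are in the generators of $H_b$ and their inverses.

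For $t=0$ we may take $J=\{j'\}$. The projection of $H_b$ to $G_j\times G_{j'}$ has at most $\Gamma^2$ elements and contains $(a,1)$, so the claim holds. For $t>0$, split $J$ into sets $J_1,J_2$ of size at most $2^{t-1}$. Write $a$ as a product of at most $\Gamma$ commutators $[a_1,a_2]$ of elements of $N_j$. Realize each $a_1$ by a word trivial on $J_1$, and each $a_2$ by a word trivial on $J_2$. Their commutator is trivial on $J$, which proves the claim. In particular, each element of $N_j\le G$ is a word of length at most $\lambda$.

Let $T_b$ be the set of values of inputs on the part of the run before block $b$. Then $T_b\cup T_bg_i\subseteq T_{b+1}$ for each position $i$ in block $b$. Put $\beta=1/(2\lambda\Gamma)$. Since $(1+\beta)^{B_0}\ge2^{k\Gamma}>|G|$, some block $b$ in which $j$ is free has $|T_{b+1}|\le(1+\beta)|T_b|$.

Write $T=T_b$ and $\rho(h)=|Th\setminus T|$. We have $\rho(hh')\le\rho(h)+\rho(h')$ and $\rho(h^{-1})=\rho(h)$. Also $\rho(g_i)\le\beta|T|$ for each generator of $H_b$. Therefore
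\[
\sum_{a\in N_j}\rho(a)\le\Gamma\lambda\beta|T|<|T|.
\]
So some $y\in T$ has $yN_j\subseteq T$. Pad the corresponding inputs with zeros.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:group}]
Let $\Phi$ be the sum of $|G_j|$ over the nontrivial factors. Fix $0<\theta<1$ and put $B=\lceil k/\theta\rceil\lceil kB_0/\theta\rceil$. We show by induction on $d$ that a system of length $B^d$ with $\Phi<2(8/7)^d$ has a collision of loss at most $3d\theta B^d$. For $d=0$ all factors are trivial. For $d\ge1$, split the positions into $B$ blocks of length $B^{d-1}$.

\emph{Step 1: a smaller system in each block.} Fix a block $b$, and mark each coordinate independently with probability $1/2$. Treat each nontrivial factor as follows.
\begin{itemize}
\item If $j$ is small, replace $G_j$ by the projection of $H_b$.
\item If $j$ is tied to $j'$, replace $G_j$ by $G_j/N_j$ provided that $j$ is unmarked and $j'$ is marked.
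\item If $j$ is neither small nor tied, replace $G_j$ by $G_j/N_j$ provided that $j$ is unmarked.
\end{itemize}
Each order is at least halved with probability at least $1/4$. So for some marking, the images of the $g_i$ in the block form a system with $\Phi'\le7\Phi/8$. By induction it has a collision $(u_b,v_b)$ of loss at most $3(d-1)\theta B^{d-1}$.

Let $h_b=g(u_b)^{-1}g(v_b)\in H_b$. Its $j$th coordinate lies in $N_j$ if $G_j$ was replaced by a quotient, and is $1$ otherwise. Suppose $j$ is tied to $j'$ and was replaced by a quotient. Then $j'$ is marked, so $(h_b)_{j'}=1$, and so $(h_b)_j\in U_{j,j'}\cap N_j=\{1\}$. We conclude that
\begin{equation}\label{eq:error}
(h_b)_j\in N_j,\quad\text{and }(h_b)_j=1\text{ unless $N_j$ is abelian or $j$ is free in $b$.}
\end{equation}

\emph{Step 2: reserving room for repairs.} Group the blocks into $\lceil k/\theta\rceil$ runs of $\lceil kB_0/\theta\rceil$ consecutive blocks. Go through the $j$ with $N_j$ nonabelian. If some unreserved run has at least $B_0$ blocks in which $j$ is free, reserve one such run for $j$ and call $j$ \emph{repairable}.

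Next, in the unreserved runs, discard every block in which a non-repairable coordinate is free. Each such run loses at most $kB_0$ blocks. Call the other blocks of these runs \emph{surviving}. All but a $2\theta$ fraction of the $B$ blocks survive.

Define $u$ to equal $u_b$ on each block of an unreserved run. On the run reserved for $j$, let $u$ have value $y_j$, where $y_jN_j$ is the coset given by Lemma~\ref{lem:repair}. For a set $E$ of surviving blocks, obtain $v^E$ from $u$ by replacing $u_b$ with $v_b$ for all $b\in E$. Let $a_b$ be the value of $u$ from the start through block $b$. Then
\begin{equation}\label{eq:product}
g(v^E)g(u)^{-1}=\prod_{b\in E}a_bh_ba_b^{-1},
\end{equation}
with the product taken in increasing order. By normality, each factor $a_bh_ba_b^{-1}$ still satisfies \eqref{eq:error}.

\emph{Step 3: cancelling the abelian error.} We use the following bound \cite[Theorem 1.1]{AGP94}. In a finite abelian group $A$ of exponent $q$, a sequence with no nonempty subsequence of product $1$ has length at most $q(1+\ln|A|)$.

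Let $A$ be the product of the abelian $N_j$. Choose $E$ maximal such that \eqref{eq:product} has trivial component in $A$. By maximality and the bound just quoted, at most $\Gamma(1+k\ln\Gamma)\le B_0\le\theta B$ surviving blocks lie outside $E$.

\emph{Step 4: cancelling the remaining error.} Now \eqref{eq:product} lies in the product of the $N_j$ over repairable $j$. For such a $j$ and any $a\in N_j$, we can change the input on its reserved run so that the value there is $y_ja$. This multiplies the total value on the left by a conjugate of $a$, and it affects no other coordinate. That conjugate ranges over all of $N_j$. So we can cancel the errors one coordinate at a time, obtaining $v$ with $g(v)=g(u)$.

The pair $(u,v)$ equals $(u_b,v_b)$ on every $b\in E$, and these are all but a $3\theta$ fraction of the blocks. This completes the induction.

Finally take $d=\lceil\log_{8/7}(k\Gamma)\rceil$, $\theta=\eta/(3d)$ and $M=B^d$. Both $d$ and $\log B$ are $O(\log k\log\Gamma)$.
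\end{proof}

\subsection{Linear length for groups of constant size}

The next lemma has a better dependence on $k$ and a much worse dependence on $\Gamma$.

\begin{lemma}\label{lem:strip}
For $\Gamma\ge2$ and $0<\eta<1$ there is a constant $K=K(\Gamma,\eta)$ such that every $(k,\Gamma)$-system of length $M\ge Kk$ has a collision of loss at most $\eta M$.
\end{lemma}
\begin{proof}
Draw the bits of $x$ independently, each equal to $1$ with probability $\eta/4$. By Markov's inequality, $|x|\le\eta M/2$ with probability at least $1/2$. So some value $y$ has probability at least $\Gamma^{-k}/2$ and is attained by an input with at most $\eta M/2$ ones. We are done if $y$ is also attained by an input with at most $\eta M/2$ zeros. Suppose it is not.

On the strip $|\operatorname{Im}s|\le\pi/\Gamma$ we have $\operatorname{Re}e^s\ge0$, and hence $|1+e^s|\ge|e^s|>0$. So the function
\[
\phi(s)=(1+e^s)^{-M}\sum_{x:\,g(x)=y}e^{s|x|}
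\]
is analytic there. Let $R_i$ be the permutation matrix of right multiplication by $g_i$ on $G$. Then $\phi(s)$ is the $(1,y)$ entry of $\prod_i(I+e^sR_i)/(1+e^s)$.

Each factor is a normal matrix with eigenvalues of the form $(1+e^s\zeta)/(1+e^s)$, where $\zeta^\Gamma=1$. On the strip $\operatorname{Re}(e^s\zeta)\le\operatorname{Re}e^s$, so these eigenvalues have modulus at most $1$. Each factor therefore has operator norm at most $1$, and $|\phi|\le1$ on the strip.

Let $a_0<0$ satisfy $e^{a_0}/(1+e^{a_0})=\eta/4$, so that $\phi(a_0)\ge\Gamma^{-k}/2$. Let $a_1=4/\eta$. Every $x$ in the sum has more than $\eta M/2$ zeros. So at points of the strip with $\operatorname{Re}s=a_1$,
\[
|\phi(s)|\le2^Me^{-a_1\eta M/2}\le e^{-M}.
\]

Consider $\psi(s)=\phi(s)\exp\big(Me^{\Gamma(s-a_1)/2}\big)$ on the half-strip $\operatorname{Re}s\le a_1$. On the horizontal sides $e^{\Gamma(s-a_1)/2}$ is imaginary, so $|\psi|\le1$. On the vertical side $|\psi|\le e^{-M}e^M=1$. As $\operatorname{Re}s\to-\infty$, the exponential factor tends uniformly to $1$. The maximum principle gives $|\psi(a_0)|\le1$, and so
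\[
M\le e^{\Gamma(a_1-a_0)/2}(k\ln\Gamma+\ln2).
\]
This is a contradiction if $K$ is large enough.
\end{proof}

\subsection{Proof of Theorem \ref{thm:det}}

Take $k=p$, $\Gamma=w!$ and $\eta=1/(16w)$. Let $M$ come from either Lemma~\ref{lem:group} or Lemma~\ref{lem:strip}, and let $L=32wpM$. Suppose $n\ge8L^w$. Apply Lemma~\ref{lem:reduce} on $\lfloor n/L^w\rfloor$ disjoint intervals, and put zeros in the remaining positions. This gives a collision of loss at most $n/8+L^w\le n/4$, contradicting correctness.

Hence $n<8L^w$. With Lemma~\ref{lem:group} this gives $\log n=O(w\log^2p\log^2(w!))$, which implies (a). With Lemma~\ref{lem:strip} we have $L=O_w(p^2)$, which gives (b).

For (c) we adapt \cite{Wan24}. For $c,c'\in[w]^p$, let $\ell_i(c,c')$ be the least number of ones in a prefix of length $i$ that takes $c_j$ to $c'_j$ in machine $j$, for every $j$. Let $A_i$ be the set of finite values of $\ell_i$, so $|A_i|\le w^{2p}$. Some integer $a\in[0,n/4]$ belongs to at most $4w^{2p}$ of the sets $A_0,\dots,A_{n-1}$. Set $v_{i+1}=0$ if $a\in A_i$, and $v_{i+1}=1$ otherwise.

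Let $c^i$ list the states of the algorithm after position $i$ in each of its passes over $v$. Then $\ell_0(c^0,c^0)=0$ and $\ell_{i+1}(c^0,c^{i+1})\le\ell_i(c^0,c^i)+v_{i+1}$. By the choice of $v$, this sequence never exceeds $a$. So some $u$ with $|u|\le n/4$ takes $c^0$ to $c^n$. By induction over the passes, the algorithm ends in the same state on $u$ as on $v$. Hence $n-4w^{2p}\le|v|<3n/4$, which gives (c).\qed

\section{Space lower bound for random inputs}\label{sec:coin}

In this section $x$ is uniform, and $\|F\|=(\E F^2)^{1/2}$.

\subsection{An inequality for group products}

\begin{lemma}\label{lem:level}
For a $(k,\Gamma)$-system of any length $M$, and any real function $F$ of $g(x)$,
\[
\sum_{i=1}^M\big|\E[F\cdot(2x_i-1)]\big|\le4\Gamma\sqrt{k\ln\Gamma}\;\|F\|.
\]
\end{lemma}
\begin{proof}
Let $\alpha_i$ be the distribution of $g_1^{x_1}\cdots g_i^{x_i}$. For $y\in G$ define
\[
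\beta_i(y)=\E F(y\,g_{i+1}^{x_{i+1}}\cdots g_M^{x_M}),\qquad\Delta_i(y)=\tfrac12\big(\beta_i(yg_i)-\beta_i(y)\big).
\]
Then $\E[F\cdot(2x_i-1)]=\sum_y\alpha_{i-1}(y)\Delta_i(y)$. Put
\[
V_i=\sum_y\alpha_{i-1}(y)\Delta_i(y)^2,\qquad
h_i=\sum_y\Big(\sqrt{\alpha_{i-1}(yg_i)}-\sqrt{\alpha_{i-1}(y)}\Big)^2.
\]
The $V_i$ are the variances of the increments of the Doob martingale of $F$. So $\sum_iV_i\le\|F\|^2$.

Write $\alpha=\alpha_{i-1}$, and let $\alpha'$ be its translate by $g_i$, so that $\alpha_i=(\alpha+\alpha')/2$. Measure entropy $H$ in nats. The standard inequality $\mathrm{KL}(\mu\,\|\,\nu)\ge\sum(\sqrt\mu-\sqrt\nu)^2$ gives
\[
H(\alpha_i)-H(\alpha_{i-1})=\tfrac12\mathrm{KL}(\alpha\,\|\,\alpha_i)+\tfrac12\mathrm{KL}(\alpha'\,\|\,\alpha_i)\ge h_i/4.
\]
Hence $\sum_ih_i\le4\ln|G|\le4k\ln\Gamma$.

Let $\mu(y)$ be the minimum of $\alpha$ on the coset $y\langle g_i\rangle$. The coset has at most $\Gamma$ elements. By Cauchy--Schwarz along it, $(\sqrt{\alpha(y)}-\sqrt{\mu(y)})^2$ is at most $\Gamma$ times the coset's contribution to $h_i$. Therefore $\sum_y(\sqrt\alpha-\sqrt\mu)^2\le\Gamma^2h_i$.

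Since $\Delta_i$ sums to zero on each coset,
\[
\Big|\sum_y\alpha\Delta_i\Big|=\Big|\sum_y(\alpha-\mu)\Delta_i\Big|
\le2\sum_y(\sqrt\alpha-\sqrt\mu)\sqrt\alpha\,|\Delta_i|\le2\Gamma\sqrt{h_iV_i}.
\]
Sum over $i$ and apply Cauchy--Schwarz once more.
\end{proof}

\subsection{From groups to arbitrary machines}

Fix $k\ge2$ and $0<\theta<1$. Set
\begin{gather*}
\Gamma=w!,\qquad\Lambda=4\Gamma\sqrt{k\ln\Gamma},\qquad M=\lceil\Lambda^4/\theta^2\rceil,\qquad\gamma=\theta^2/(4k),\\
t=\lceil\gamma^{-1}\ln(4kM/\theta^2)\rceil,\qquad L=\lceil2kt/\theta\rceil M.
\end{gather*}

\begin{lemma}\label{lem:random}
Let $0\le d\le w$, $r=w+1-d$ and $n=L^d$. Consider at most $k$ machines on $n$ positions, each of which has rank below $r$ with probability at most $\gamma$. Let $Y$ be the list of their maps. Then $\|\E[\sigma\mid Y]\|^2\le15d\theta n$.
\end{lemma}
\begin{proof}
For $d=0$ there are no machines, and $\E\sigma=0$. For $d\ge1$, split the positions into $M$ blocks, each made of $\lceil2kt/\theta\rceil$ cells of length $L^{d-1}$. Now call a cell \emph{low} for a machine if its map there has rank at most $r$ with probability greater than $\gamma$. In each block, each machine reserves its first $t$ and last $t$ low cells, or all of them if it has fewer than $2t$. Different machines may reserve the same cell.

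Let $Z$ record the bits of every reserved cell. For every unreserved cell, let $Z$ also record the maps of the machines for which that cell is not low. The cells are independent, and the reserved ones cover at most $\theta n$ positions. The induction hypothesis on the other cells gives
\begin{equation}\label{eq:Z}
\|\E[\sigma\mid Z]\|^2\le\theta n+15(d-1)\theta n.
\end{equation}
Put $F=\E[\sigma\mid Y,Z]-\E[\sigma\mid Z]$. Then $\|\E[\sigma\mid Y]\|^2\le\|\E[\sigma\mid Z]\|^2+\|F\|^2$. By \eqref{eq:Z}, it suffices to show that $\|F\|^2\le14\theta n$.

\emph{Two choices per block.} Draw $Z$. Given $Z$, draw two independent inputs $x^0,x^1$ from the conditional distribution, and write $W=(x^0,x^1)$. Draw $z\in\{0,1\}^M$ uniformly. On block $b$, let $x$ agree with $x^{z_b}$ and let $\bar x$ agree with $x^{1-z_b}$. The blocks are independent given $Z$. So $x$ and $\bar x$ are also independent draws from the conditional distribution.

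Let $a_b$ be the contribution of block $b$ to $\sigma(x^1)-\sigma(x^0)$. With $F$ evaluated at $x$, we get
\begin{equation}\label{eq:sym}
\|F\|^2=\E\big[F\cdot(\sigma(x)-\sigma(\bar x))\big]=\E\Big[F\sum_ba_b(2z_b-1)\Big].
\end{equation}
Each of $x^0,x^1$ is uniform, and a sum of $\ell$ random signs has fourth moment at most $3\ell^2$. Hence $\E a_b^4\le48(n/M)^2$.

\emph{Good choices.} Call $W$ \emph{good} if the following hold for every machine.
\begin{enumerate}
\item In each block where it has at least $2t$ low cells, its map has rank at most $r$ on one of the first $t$ and on one of the last $t$. (The inputs $x^0,x^1$ agree on these cells.)
\item Given $W$, its map on $x$ has rank below $r$ for fewer than half of all $z$.
\end{enumerate}
By a union bound and Markov's inequality, $W$ is bad with probability at most $2kMe^{-\gamma t}+2k\gamma\le\theta^2$.

Fix a good $W$ and a machine. Its maps on $x^0$ and $x^1$ can differ only in unreserved cells that are low for it. In each block, those cells lie between its first $t$ and its last $t$ low cells. So conditions 1 and 2 are the hypotheses of Lemma~\ref{lem:rank}. It follows that, given $W$, both $Y$ and $F$ are functions of the value $g(z)$ of a $(k,\Gamma)$-system.

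\emph{The estimate.} Condition the right side of \eqref{eq:sym} on $W$. For good $W$, Lemma~\ref{lem:level} bounds it by $\Lambda\max_b|a_b|\cdot\E[F^2\mid W]^{1/2}$. For bad $W$, Cauchy--Schwarz bounds it by $(\sum_ba_b^2)^{1/2}\,\E[F^2\mid W]^{1/2}$. Applying Cauchy--Schwarz over $W$ and cancelling $\|F\|$ gives
\begin{align*}
\|F\|^2&\le\Lambda^2\,\E\max_ba_b^2+\sum_b\E[\mathbf 1_{\mathrm{bad}}\,a_b^2]\\
&\le\Lambda^2\Big(\sum_b\E a_b^4\Big)^{1/2}+\theta\sum_b(\E a_b^4)^{1/2}
\le\frac{7\Lambda^2n}{\sqrt M}+7\theta n\le14\theta n.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coin}]
By averaging we may fix the random string. Take $k=p$ and $\theta=\eta/(30w)$. Then $L\le(p\cdot w!/\eta)^{O(1)}$, so the hypothesis gives $L^w\le\eta n/2$.

Split the stream into intervals of length $L^w$ and a shorter remainder. Let $Y$ record the maps of all passes on each interval, together with the bits of the remainder. The output is a function of $Y$. Lemma~\ref{lem:random} with $d=w$ applies to each interval, since ranks are always at least $1$. By independence,
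\[
\|\E[\sigma\mid Y]\|^2\le15w\theta n+L^w\le\eta n.
\]
So every function of $Y$ has mean squared error at least $(1-\eta)n$.

Suppose an output $F\in\{-1,1\}$ has $F\sigma\ge0$ with probability at least $0.99$. H\"older's inequality and $\E\sigma^4\le3n^2$ give $\E|\sigma|\ge\sqrt{n/3}$. Hence
\[
\sqrt{\eta n}\ge\E[F\sigma]\ge\sqrt{n/3}-2\sqrt{0.01n}>\sqrt{n/10}.
\]
This is impossible for $\eta=1/10$.

Thus an algorithm for majority has $\log n=O(w\log p+w^2\log w)$. For $p\le2^{(\log n)^{0.99}}$ this forces $\log w=\Omega(\log\log n)$. The $\Omega((\log n)/p)$ bound is from \cite{BGL24}, and the upper bound is in Section~\ref{sec:upper}.
\end{proof}

\section{Dependence on the error and the failure probability}

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:main}]
We may assume $w,p\ge2$. Let $m'$ be the largest odd integer at most $m^{1/3}/4$, and let $t=\lfloor n/m'\rfloor$. Given $y\in\{0,1\}^{m'}$, form $x$ by repeating each bit $t$ times. Fill the remaining positions with a fixed string that is half ones, rounded down. Then $|x|-n/2$ is within $1/2$ of $t(|y|-m'/2)$. An algorithm on $x$ gives an algorithm on $y$ with the same numbers of states and passes.

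First suppose $\log(1/\delta)\ge m^{1/3}$. If $||y|-m'/2|\ge m'/4$, then
\[
\big||x|-n/2\big|\ge3n/16-1/2\ge\eps n,
\]
and the two differences have the same sign. Since $2^{m'}\delta<1$, some random string is correct for all such $y$. So Theorem~\ref{thm:det} applies with length $m'$. Part (a) and $\log^2p\le(\log m)^{0.98}$ give $\log w=\Omega(\log\log m)$. Part (c) gives $\log w=\Omega((\log m)/p)$.

Otherwise $\eps\le m^{-1/3}\le1/(4m')$. This case does not arise for fixed $\eps$ and large $m$. Now every $y$ gives
\[
\big||x|-n/2\big|\ge(t-1)/2\ge n/(4m')\ge\eps n.
\]
So the algorithm finds the majority of every $y$ with probability at least $2/3$. A constant number of repetitions raises this to $0.99$, using $O(w)$ states and $O(p)$ passes. Theorem~\ref{thm:coin} then gives $\log w=\Omega(\log\log m)$.
\end{proof}

\begin{remark}
Some limit on $p$ is necessary in Theorems \ref{thm:main} and \ref{thm:coin}. With polynomially many passes an algorithm can run Barrington's program, one instruction per pass, in constant memory. We have not determined whether $\Omega(\log\log n)$ bits are needed all the way up to $n^c$ passes for some fixed $c>0$. Our proofs also use that every pass sees the stream in the same order, so they do not improve the length bound for general branching programs.
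\end{remark}

\begin{thebibliography}{BPRS90}\small

\bibitem[ABJ+22]{ABJ22} M. Ajtai, V. Braverman, T. S. Jayram, S. Silwal, A. Sun, D. P. Woodruff, S. Zhou. The white-box adversarial data stream model. \emph{PODS}, 2022.

\bibitem[AGP94]{AGP94} W. R. Alford, A. Granville, C. Pomerance. There are infinitely many Carmichael numbers. \emph{Ann. of Math.} 139, 1994.

\bibitem[AM88]{AM88} N. Alon, W. Maass. Meanders and their applications in lower bounds arguments. \emph{J. Comput. Syst. Sci.} 37, 1988.

\bibitem[Bar89]{Bar89} D. A. Barrington. Bounded-width polynomial-size branching programs recognize exactly those languages in $\mathrm{NC}^1$. \emph{J. Comput. Syst. Sci.} 38, 1989.

\bibitem[BE97]{BE97} P. Borwein, T. Erd\'elyi. Littlewood-type problems on subarcs of the unit circle. \emph{Indiana Univ. Math. J.} 46, 1997.

\bibitem[BGL+24]{BGL24} M. Braverman, S. Garg, Q. Li, S. Wang, D. P. Woodruff, J. Zhang. A new information complexity measure for multi-pass streaming with applications. \emph{STOC}, 2024. arXiv:2403.20283.

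\bibitem[BGW20]{BGW20} M. Braverman, S. Garg, D. P. Woodruff. The coin problem with applications to data streams. \emph{FOCS}, 2020.

\bibitem[BPRS90]{BPRS90} L. Babai, P. Pudl\'ak, V. R\"odl, E. Szemer\'edi. Lower bounds to the complexity of symmetric Boolean functions. \emph{Theoret. Comput. Sci.} 74, 1990.

\bibitem[BS92]{BS92} L. Babai, \'A. Seress. On the diameter of permutation groups. \emph{European J. Combin.} 13, 1992.

\bibitem[BS95]{BS95} D. A. M. Barrington, H. Straubing. Superlinear lower bounds for bounded-width branching programs. \emph{J. Comput. Syst. Sci.} 50, 1995.

\bibitem[BTW15]{BTW15} E. Blais, L.-Y. Tan, A. Wan. An inequality for the Fourier spectrum of parity decision trees. arXiv:1506.01055, 2015.

\bibitem[CDG26]{CDG26} G. Cohen, D. Doron, N. Goldgraber. A forward-backward weight analysis of INW for permutation branching programs. arXiv:2607.18168, 2026.

\bibitem[Mor78]{Mor78} R. Morris. Counting large numbers of events in small registers. \emph{Commun. ACM} 21, 1978.

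\bibitem[NY22]{NY22} J. Nelson, H. Yu. Optimal bounds for approximate counting. \emph{PODS}, 2022. arXiv:2010.02116.

\bibitem[SHL65]{SHL65} R. E. Stearns, J. Hartmanis, P. M. Lewis. Hierarchies of memory limited computations. \emph{Symposium on Switching Circuit Theory and Logical Design}, 1965.

\bibitem[ST97]{ST97} R. K. Sinha, J. S. Thathachar. Efficient oblivious branching programs for threshold and mod functions. \emph{J. Comput. Syst. Sci.} 55, 1997.

\bibitem[Ste13]{Ste13} J. Steinberger. The distinguishability of product distributions by read-once branching programs. \emph{CCC}, 2013.

\bibitem[Wan24]{Wan24} Y. Wang. Tight streaming lower bounds for deterministic approximate counting. arXiv:2406.12149, 2024.

\end{thebibliography}
\end{document}
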